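\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathscr L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tN}{\widetilde N}
\newcommand{\oB}{\overline B}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
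\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Removable sets and large solutions]{Removable sets and large solutions for non-divergence type elliptic inequalities with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 35J61, 35B60; Secondary 31C45, 35B44, 35J60}
\keywords{Non-divergence operator, measurable coefficients, removable set, large solution, Wiener criterion, adjoint solution, Pucci operator}

\begin{abstract}
We characterize the compact sets that are removable for the inequality
\[
\sum_{i,j=1}^N a_{ij}(x)\frac{\partial^2u}{\partial x_i\partial x_j}+\sum_{i=1}^N b_i(x)\frac{\partial u}{\partial x_i}\ge u^p,\qquad p>1,
\]
and the bounded open sets in which it has a solution that blows up on the boundary. The operator is uniformly elliptic, and its coefficients are only bounded and measurable. Both criteria use a capacity weighted by the positive solutions of the adjoint equation, and both follow from a two-sided pointwise estimate. This extends the theorems of Baras--Pierre, Labutin and Marcus--V\'eron to measurable coefficients, and also to Bellman and Isaacs operators. As an application we find the sharp Hausdorff dimension below which every compact set is removable for Pucci's maximal operator with absorption.
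\end{abstract}

\maketitle

\section{Introduction and the main results}

In this paper we determine the sets on which solutions of the semi-linear inequality
\[
\LL u\ge u^p \tag*{$(1)_p$}
\]
can blow up. Here $p>1$, the space dimension is $N\ge2$, and
\begin{equation}\label{operator}
\LL u=\sum_{i,j=1}^N a_{ij}(x)\frac{\partial^2u}{\partial x_i\partial x_j}+\sum_{i=1}^N b_i(x)\frac{\partial u}{\partial x_i}.
\end{equation}
We assume only that the pair $(\ba,\bb)=((a_{ij}),(b_i))$ is measurable on $\R^N$ and takes its values in
\[
\cU:=\{\bc=(\ba,\bb):\ \ba=\ba^\top,\ \lambda \mathrm I\le\ba\le\Lambda \mathrm I,\ |\bb|\le\beta\},
\]
where $0<\lambda\le\Lambda$ and $\beta\ge0$. A weight in front of $u^p$ that lies between two positive constants can be absorbed into $\LL$. We write $p'=p/(p-1)$ and $\tau=2/(p-1)$.

\begin{definition}
A \emph{solution} of $(1)_p$ in an open set $D$ is a function $u\in W^{2,N}_{\rm loc}(D)$ that satisfies $(1)_p$ a.e.\ on $\{u>0\}$.

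A compact set $E$ is \emph{removable} if, for every open $\Omega\supset E$, each solution in $\Omega\setminus E$ is bounded above near $E$. A solution in a bounded open set $\Omega$ is \emph{large} if it tends to $+\infty$ at every point of $\partial\Omega$.
\end{definition}

For $\LL=\Delta$ both notions are completely understood. Brezis and V\'eron \cite{BV} proved that a point is removable when $N\ge3$ and $p\ge N/(N-2)$. Baras and Pierre \cite{BP} showed that $E$ is removable exactly when its Bessel capacity $C_{2,p'}(E)$ vanishes; see \cite{Dy} for the probabilistic approach when $p\le2$. A Wiener test for large solutions was found by Dhersin and Le Gall \cite{DL} for $p=2$ and by Labutin \cite{La2} for all $p$. Marcus and V\'eron \cite{MV} obtained the pointwise test, with sharp two-sided bounds for the maximal solution. For quasilinear equations, sufficient conditions of Wiener type are given in \cite{NV}.

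Much less is known for measurable coefficients. Sufficient conditions for removability go back to Kondratiev and Landis \cite{KL}, and isolated singularities for Pucci operators were treated by Labutin \cite{La1}. Ghergu, Liskevich and Sobol \cite{GLS} studied $E=\{0\}$. They bounded the critical exponent from both sides through radial envelopes of an effective dimension, and showed how sensitive the critical case is to the coefficients. Their work makes it clear that no Bessel capacity can describe the removable sets of \eqref{operator}, even for continuous coefficients. There are two further obstacles. The $W^{2,q}$ estimates behind the classical proofs fail. Moreover, for $N\ge3$, different smooth approximations of the same coefficients may lead to different solutions of one Dirichlet problem \cite{Na}.

We give necessary and sufficient conditions for all operators \eqref{operator}, all $p>1$ and all compact sets. To state them, call $m\in L^1_{\rm loc}(\R^N)$ an \emph{adjoint solution} if $m>0$ a.e.\ and
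\[
\int m\,\LL\varphi\,dx=0\quad\text{for all }\varphi\in C_c^\infty(\R^N).
\]
Adjoint solutions always exist (Lemma~\ref{approx}). Their role in the linear theory was established by Bauman \cite{Ba1,Ba2}, Fabes and Stroock \cite{FS} and Escauriaza \cite{Es}. We put $m(A)=\int_Am\,dx$. For a compactly supported measure $\mu\ge0$ of mass $|\mu|$, define the weighted Wolff potential and energy
\begin{equation}\label{wolff}
\cP^m_r\mu(y):=\int_0^r\Big(\frac{t^2\mu(B_t(y))}{m(B_t(y))}\Big)^{p-1}t\,dt,\qquad
\cE_m(\mu,r):=\int\cP_r^m\mu\,d\mu .
\end{equation}
For a closed set $E$ and a ball $B$ of radius $r$, let
\begin{equation}\label{capacity}
\begin{split}
\Capa_m(E,B)&:=\sup\{|\mu|:\ \supp\mu\subset E\cap\oB,\ \cE_m(\mu,r)\le|\mu|\},\\
\cC(E,B)&:=\inf_m\frac{\Capa_m(E,B)}{m(B)},
\end{split}
\end{equation}
where the infimum is over all adjoint solutions. Finally, set
\begin{equation}\label{wiener}
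W_E(x):=\sum_{k=0}^\infty r_k^2\,\cC(E,B_{r_k}(x)),\qquad r_k:=4^{-k}.
\end{equation}

\begin{theorem}\label{removable}
Let $E$ be a compact subset of a ball $B$. Then $E$ is removable if and only if $\cC(E,B)=0$. If $\cC(E,B)>0$, there is a non-negative solution in $\R^N\setminus E$ that is unbounded near $E$.
\end{theorem}

\begin{theorem}\label{large}
Let $\Omega$ be a bounded open set, $E=\R^N\setminus\Omega$ and $x_0\in\partial\Omega$. There is a solution in $\Omega$ that tends to $+\infty$ at $x_0$ if and only if $W_E(x_0)=\infty$. There is a large solution in $\Omega$ if and only if $W_E=\infty$ everywhere on $\partial\Omega$.
\end{theorem}

\begin{remark}\label{classical}
(i) Call $\LL$ \emph{solvable} if, for every ball $B$ and $f\in C_c^\infty(B)$, the equation $\LL w=f$ has a solution $w\in W^{2,N}(B)$ vanishing on $\partial B$. This holds, for instance, if $N=2$ or if $\ba$ is continuous. For a solvable operator the infimum in \eqref{capacity} can be dropped, and any one adjoint solution may be used (Remark~\ref{single}).

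(ii) For $\LL=\Delta$ take $m\equiv1$. By Wolff's inequality \cite[Section 4.5]{AH}, $\Capa_1(E,B_1)$ is comparable to $C_{2,p'}(E\cap\oB_1)$. So we recover the criteria of \cite{BP,La2,MV}.
\end{remark}

When $E$ is a point, Theorem~\ref{removable} identifies the exponent $p^*:=\inf\{p>1:\{0\}\text{ is removable}\}$ estimated in \cite{GLS}, and decides the critical case.

\begin{corollary}\label{point}
The origin is not removable if and only if
\begin{equation}\label{pointtest}
\sup_m\int_0^1\Big(\frac{m(B_1)}{m(B_r)}\Big)^{p-1}r^{2p-1}\,dr<\infty .
\end{equation}
Hence, with $2/0=\infty$,
\[
p^*=1+\frac2{(\mathcal N-2)_+},\qquad\text{where}\quad \mathcal N:=\limsup_{r\to0}\ \sup_m\frac{\ln\big(m(B_1)/m(B_r)\big)}{|\ln r|}.
\]
\end{corollary}

The paper \cite{GLS} also allows drifts of size $c/|x|$ and weights that are unbounded at the origin. For those operators our results cover every compact set that avoids the origin, but not the origin itself.

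Although the removable sets depend on the operator, the Baras--Pierre theorem survives at almost every location.

\begin{corollary}\label{translate}
Let $E$ be compact. If $C_{2,p'}(E)=0$, then $E+h$ is removable for almost every $h\in\R^N$. If $C_{2,p'}(E)>0$ and $\LL$ is solvable, then $E+h$ is not removable for almost every $h$.
\end{corollary}

Next we ask which sets are removable for a whole ellipticity class. For $0<\delta<1/N$, consider Pucci's maximal operator and its effective dimension,
\[
\mathscr M_\delta u:=\max\{\tr(\ba D^2u):\ \tr\ba=1,\ \ba\ge\delta\mathrm I\},\qquad
\tN:=\frac1{1-(N-1)\delta}\in(1,N).
\]
If $2p'>\tN$, a multiple of $|x|^{-\tau}$ shows that not even a point is removable. If $2p'<\tN$, the analogy with the Laplacian suggests the critical dimension $\tN-2p'$. The true value is larger by the factor $N/\tN$.

\begin{theorem}\label{pucci}
Let $2p'<\tN$ and $d^*:=N(1-2p'/\tN)$.

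(i) Every compact set of Hausdorff dimension less than $d^*$ is removable for $\mathscr M_\delta u\ge u^p$.

(ii) For every $d>d^*$ there is a compact set of Hausdorff dimension less than $d$ that is not removable for this inequality.
\end{theorem}

Part (i) combines Theorem~\ref{removable} with estimates from the recent proofs of Pucci's conjecture by Hung and Wu \cite{HW} and by Chen, Trudinger and Wang \cite{CTW}. None of our other results depends on these two papers.

Theorems~\ref{removable} and~\ref{large} follow from one pointwise estimate, which we prove for a wider class of operators. For $\bc=(\ba,\bb)$ write $L_\bc u=\tr(\ba D^2u)+\bb\cdot Du$, and let
\begin{equation}\label{bellman}
\LL u(x)=\min_{\bc\in\cA(x)}L_\bc u(x).
\end{equation}
Here each $\cA(x)\subset\cU$ is non-empty, compact and convex, and
\[
d(\bc,x):=\dist(\bc,\cA(x))
\]
is measurable in $x$. The operators \eqref{operator} correspond to one-point sets. An adjoint solution of \eqref{bellman} is an adjoint solution of $L_{\bc(x)}$ for some measurable selection $\bc(x)\in\cA(x)$. Definitions \eqref{capacity} and \eqref{wiener} are unchanged.

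\begin{theorem}\label{main}
Let $\LL$ be of the form \eqref{bellman}. There are $c,C>0$, depending only on $N,p,\lambda,\Lambda,\beta$, with the following properties.

(i) Let $E$ be closed and $\Omega$ open. Let $u$ be a solution in $\Omega\setminus E$, extended by $+\infty$ on $E$. If $\oB_{r_n}(x)\subset\Omega$, then
\[
\liminf_{y\to x}u(y)\le C\big(r_n^{-\tau}+W_E(x)\big).
\]

(ii) If $E$ is compact, there is a solution $u$ in $\R^N\setminus E$ with $u\ge c\,W_E$. On each component of $\R^N\setminus E$ it is either positive or identically zero.
\end{theorem}

We shall deduce Theorems~\ref{removable} and~\ref{large} for all operators \eqref{bellman}. This also settles the case of general homogeneous fully nonlinear operators. For $Z=(X,\xi)$ write $\bc\cdot Z=\tr(\ba X)+\bb\cdot\xi$.

\begin{corollary}\label{isaacs}
Let $F(Z,x)$ be measurable in $x$ and positively homogeneous of degree one in $Z$, with $F(Z,x)-F(Y,x)\ge\min_{\bc\in\cU}\bc\cdot(Z-Y)$ for all $Y,Z$. A compact set $E\subset B$ is removable for $F(D^2u,Du,x)\ge u^p$ if and only if $\cC(E,B)=0$ for every operator $\LL\le F$ of the form \eqref{bellman}. A large solution exists in a bounded open set $\Omega$ if and only if $W_{\R^N\setminus\Omega}=\infty$ on $\partial\Omega$ for some such operator.
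\end{corollary}

The main step is Proposition~\ref{upper}. Following an idea used for boundary traces (see \cite{Dy,Ma}), we view a solution of $Lv=v^p$ as harmonic for $L-v^{p-1}$. We then show that its representing measure has a \emph{bounded} Wolff potential. The reason is that a scale which contributes $\alpha$ to the potential damps all smaller scales by a factor $1-c\alpha$. This uses only the maximum principle and the Krylov--Safonov estimates, and it replaces the capacitary test functions of the classical proofs. The scales are then summed by an iteration over levels in the spirit of Kilpel\"ainen and Mal\'y \cite{KM}, which allows a different adjoint solution at each scale. To construct strong solutions in spite of non-uniqueness, we penalize the distance to $\cA(x)$. This is related to Krylov's approximation of equations with measurable coefficients \cite{Kr}.

Section~2 collects facts about adjoint solutions and capacities. Section~3 treats smooth coefficients, with constants that do not depend on their smoothness. The main results are proved in Section~4, except for Theorem~\ref{pucci}(ii), which is among the examples of Section~5. Section~6 lists open problems, and the appendix contains the integrability estimate needed for Theorem~\ref{pucci}(i).

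\section{Some auxiliary results}

From now on $\LL$ has the form \eqref{bellman}. Unless stated otherwise, $c$, $C$ and the constants implied by $\asymp$ depend only on $N,p,\lambda,\Lambda,\beta$. They are uniform over balls and cubes of size at most $100N$; for larger ones they may also depend on the size. Differential inequalities are understood a.e., for functions that are $W^{2,N}_{\rm loc}$ on the open set in question.

We use freely the Aleksandrov--Bakelman--Pucci (ABP) estimate, the maximum principles, and the Harnack and H\"older estimates of Krylov and Safonov \cite[Chapter 9]{GT}. Put $\|w\|_A:=(|A|^{-1}\int_A|w|^{q_0})^{1/q_0}$, where $q_0\in(0,1)$ is a small constant. The local maximum principle and the weak Harnack inequality \cite[Theorems 9.20 and 9.22]{GT} are needed in the following form, for $L=L_{\bc(x)}$ and $r\le4$. If $w\ge0$ is continuous in $B_r$ and $Lw\ge0$ on $\{w>0\}$, then
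\begin{equation}\label{lmp}
\sup_{B_{r/2}}w\le C\|w\|_{B_r}.
\end{equation}
If $v$ is continuous in $B_r$, $0\le v\le M$, $Lv\le v^p$ on $\{v<M\}$, and $0<T\le(16/r)^\tau$, then
\begin{equation}\label{wh}
\|\min\{v,T\}\|_{B_{3r/4}}\le C\inf_{B_{3r/4}}\min\{v,T\}.
\end{equation}
To obtain these versions, compose $w$ with smooth convex approximations of $s_+$, and $v$ with smooth concave approximations of $\min\{s,T,M\}$.

We also need the Keller--Osserman estimate. If $w$ is continuous in $B_r(x)$ and $Lw\ge w^p$ on $\{w>0\}$, then
\begin{equation}\label{ko}
w(x)\le C(r^{-2}+r^{-1})^{1/(p-1)}.
\end{equation}
This holds for all $r>0$, by comparison with a multiple of $(1-|y-x|^2/r^2)^{-\tau}$.

A \emph{smooth pair} $(L,m)$ consists of $L=L_{\bc(x)}$ with $\bc\in C^\infty(\R^N;\cU)$ and a smooth, everywhere positive adjoint solution $m$ of $L$. Every smooth $L$ has such an $m$: take a limit of normalized adjoint Green functions of large balls, with poles tending to infinity. We write $G_B$ for the Green function of $L$ in a ball $B$, so that $G_Bf=\int_B G_B(\cdot,y)f(y)\,dy$ solves $-LG_Bf=f$. The next lemma is essentially contained in \cite{Ba1,FS,Es}. We include a short proof that covers the drift.

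\begin{lemma}\label{green}
Let $(L,m)$ be a smooth pair, $B=B_R(z)$ and $0<\theta<\theta'<1$.

(i) If $|y-z|\le\theta R$ and $|x-z|=\theta'R$, then $G_B(x,y)\asymp R^2m(y)/m(B)$, with constants that also depend on $\theta,\theta'$.

(ii) $m(2B)\le Cm(B)$ and $\|m\|_{L^{N/(N-1)}(B)}\le CR^{-1}m(B)$.

(iii) With $R_j=2^{-j}R$,
\[
G_{B_R(y)}(x,y)\le Cm(y)\sum_{j\ge0,\ R_j>|x-y|}\frac{R_j^2}{m(B_{R_j}(y))}.
\]
\end{lemma}

\begin{proof}
Let $\sigma\ge0$ be a measure on $\oB_{\theta R}(z)$ and $\psi=\int G_B(\cdot,y)\,d\sigma(y)$. Green's formula gives
\[
\int m\,d\sigma=\int_{\partial B}m\,(\ba n,n)\,|\partial_n\psi|\,dS .
\]
Suppose two such potentials satisfy $\psi_1\le A\psi_2$ on the sphere $S=\partial B_{\theta'R}(z)$. The same then holds between $S$ and $\partial B$, and so $\int m\,d\sigma_1\le A\int m\,d\sigma_2$.

The potential of Lebesgue measure on $B_{\theta R}(z)$ is comparable to $R^2$ on $S$. The upper bound is ABP, and the lower bound follows from comparison with a paraboloid and the weak Harnack inequality. Comparing these potentials for $\theta=\frac14$ and $\theta=\frac12$ gives the doubling property in (ii). By Harnack's inequality, the values of $G_B(\cdot,y)$ on $S$ are comparable to one another. Comparing this function with the potential of Lebesgue measure gives (i). By (i) and ABP in $2B$, we have $R^2\int_Bfm\le Cm(B)R\|f\|_{L^N(B)}$ for $f\ge0$, which completes (ii).

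Extend Green functions by zero, and let $H_j=G_{B_{R_j}(y)}(\cdot,y)-G_{B_{R_{j+1}}(y)}(\cdot,y)$. This function vanishes outside $B_{R_j}(y)$ and is $L$-harmonic in $B_{R_j}(y)\setminus\partial B_{R_{j+1}}(y)$. By the maximum principle and (i), $H_j\le CR_j^2m(y)/m(B_{R_j}(y))$. Summing over $j$ gives (iii).
\end{proof}

\begin{lemma}\label{approx}
(i) Let $m$ be an adjoint solution of $L_{\bc(x)}$. There are smooth pairs $(L_{\bc_j},m_j)$ with $\bc_j\to\bc$ a.e.\ and $m_j\to m$ in $L^1_{\rm loc}$. The values of $\bc_j$ lie in the closed convex hull of those of $\bc$. In particular, $m$ satisfies Lemma~\ref{green}(ii).

(ii) Let $(L_{\bc_j},m_j)$ be smooth pairs with $m_j(B_1)=1$ and $m_j\,d(\bc_j(\cdot),\cdot)\to0$ in $L^1_{\rm loc}$. Then a subsequence of $m_j$ converges weakly in $L^{N/(N-1)}_{\rm loc}$ to an adjoint solution of $\LL$. In particular, adjoint solutions exist.
\end{lemma}

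\begin{proof}
(i) As is customary for Fokker--Planck equations, take mollifiers $\rho_j$ and put $m_j=m*\rho_j$ and $\bc_j=((m\bc)*\rho_j)/m_j$.

(ii) By Lemma~\ref{green}(ii), we may assume that $m_j$ and $m_j\bc_j$ converge weakly in $L^{N/(N-1)}_{\rm loc}$. The limit $m$ of $m_j$ satisfies $m(B_1)=1$ and both inequalities of that lemma, so it charges every ball. For small balls $B$, H\"older's inequality gives
\[
m(B)\le C\big(|B\cap\{m>0\}|/|B|\big)^{1/N}m(B).
\]
Thus $\{m=0\}$ has no density points, and $m>0$ a.e. Write the limit of $m_j\bc_j$ as $m\bc$. Then $\int mL_\bc\varphi=0$ for all test functions $\varphi$. For each $Z$,
\[
m_j\,\bc_j\cdot Z\ge m_j\min_{\bc'\in\cA(x)}\bc'\cdot Z-|Z|\,m_j\,d(\bc_j,x).
\]
Passing to the limit for a countable dense set of $Z$ shows that $\bc(x)\in\cA(x)$ a.e.

For existence, let $\bc_j$ be mollifications of a measurable selection of $\cA$. The hypothesis of (ii) then follows from H\"older's inequality.
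\end{proof}

\begin{remark}\label{single}
Let $\LL$ be linear and solvable. Let $0\le f\in C_c^\infty(\frac12B)$, and let $\LL w=-f$ in $B$, $w=0$ on $\partial B$. For the operators in Lemma~\ref{approx}(i), $G_Bf\to w$ uniformly by ABP. By Lemma~\ref{green}(i), $w\asymp R^2\int fm/m(B)$ on $\partial(\frac34B)$ for \emph{every} adjoint solution $m$. Hence all the functions $m/m(B)$ are uniformly comparable on $\frac12B$. This proves Remark~\ref{classical}(i).
\end{remark}

In what follows $Q$ denotes a half-open dyadic cube and $\ell(Q)$ its side length. The energy is homogeneous of degree $p$ in $\mu$. So a measure on $E\cap\oB$ with $\cE_m(\mu,r)\le A|\mu|$ has mass at most $A^{1/(p-1)}\Capa_m(E,B)$.

\begin{lemma}\label{energy}
Let $m$ be an adjoint solution, and let $B,B'$ be balls of radii $r,r'$.

(i) $\displaystyle\cE_m(\mu,r)\asymp\cE_m(\mu,2r)\asymp\sum_{\ell(Q)\le r}\ell(Q)^{2p}\mu(Q)^pm(Q)^{1-p}$.

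(ii) $r^2\Capa_m(E,B)/m(B)\le Cr^{-\tau}$.

(iii) If $E\cap\oB\subset\overline{B'}$, then $\cC(E,B)\le C\,\cC(E,B')$, where $C$ also depends on $r/r'$.

(iv) $\cE_m(\mu,r)$ is lower semicontinuous under weak convergence of measures $\mu$ on a fixed compact set, jointly with $L^1_{\rm loc}$ convergence of positive weights $m$.
\end{lemma}

\begin{proof}
Put
\[
\Sigma(\ell)=\sum_{\ell(Q)=\ell}\mu(Q)^pm(Q)^{1-p},\qquad I(t)=\int\Big(\frac{\mu(B_t(y))}{m(B_t(y))}\Big)^{p-1}d\mu(y),
\]
so that $\cE_m(\mu,r)=\int_0^rt^{2p-1}I(t)\,dt$. By doubling, $I(t)\le C\Sigma(\ell)$ for $\ell/2\le t\le\ell$, and $\Sigma(\ell)\le CI(t)$ for $2\sqrt N\ell\le t\le4\sqrt N\ell$. By H\"older's inequality, $\Sigma(2\ell)\le\Sigma(\ell)$. These three facts give (i).

For $\mu$ carried by $\oB$, (i) yields $\cE_m(\mu,r)\ge cr^{2p}|\mu|^pm(B)^{1-p}$, and (ii) follows. In (iii) we may assume that the closed balls meet, and then we use (i) and doubling. Finally, $\mu(B_t(y))$ is lower semicontinuous in $(y,\mu)$, and $m(B_t(y))$ is continuous in $(y,m)$. By Fatou's lemma, $\cP^m_r\mu(y)$ is lower semicontinuous in $(y,\mu,m)$, which gives (iv).
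\end{proof}

The last two lemmas of this section produce solutions. The first adapts Richberg's gluing of plurisubharmonic functions \cite{Ri}.

\begin{lemma}\label{glue}
Let $U$ be positive and continuous on an open set $D$. Suppose that, on every ball $B\Subset D$, it is the uniform limit of functions $0\le u_n\in W^{2,N}(B)$ with $\LL u_n\ge u_n^p-e_n$ and $\|e_n\|_{L^N(B)}\to0$. Then $(1)_p$ has a solution $u\ge cU$ in $D$.
\end{lemma}

\begin{proof}
Put $\LL_0=\min_{\bc\in\cU}L_\bc$, so that $\LL(u+z)\ge\LL u+\LL_0z$. By \cite[Lemma 3.1]{CCKS}, for each $e\in L^N(B)$ there is $z\in W^{2,N}_{\rm loc}(B)$ with $\LL_0z\ge e$ and $\sup|z|\le C(B)\|e\|_{L^N(B)}$.

Cover $D$ by balls $B^i$ such that the balls $2B^i\Subset D$ form a locally finite family. Take smooth $\chi_i$ with $|\chi_i|\le1$, $\chi_i=1$ on $B^i$ and $\chi_i=-1$ outside $\frac32B^i$. Choose $0<\eps_i\le\frac12\inf_{2B^i}U$ small, then $n$ large, and put $w_i=u_n+z_n+\eps_i\chi_i$, where $z_n$ corresponds to $e_n$. In this way we obtain
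\[
\LL w_i\ge\tfrac12U^p,\qquad |w_i-U-\eps_i\chi_i|\le\eps_i/4\qquad\text{in }2B^i.
\]
Let $\rho$ be a smooth probability density supported in $[-1,1]$, and define
\[
w(x)=\int\max_{i:\,x\in2B^i}\big\{w_i(x)+\eps_it_i/4\big\}\prod_i\rho(t_i)\,dt_i .
\]
The $i$-th entry is larger than $U$ on $B^i$, smaller than $U$ outside $\frac32B^i$, and at most $2U$ everywhere. Hence $U\le w\le2U$, and the $i$-th entry plays no role outside $\frac32B^i$. So, locally, $w=\mathsf M(w_{i_1},\dots,w_{i_k})$, where $\mathsf M$ is smooth and convex, $\partial_i\mathsf M\ge0$ and $\sum\partial_i\mathsf M=1$. Therefore $w\in W^{2,N}_{\rm loc}(D)$, and for $\bc\in\cA(x)$,
\[
L_\bc w\ge\sum\partial_i\mathsf M\,L_\bc w_i\ge\tfrac12U^p\ge2^{-p-1}w^p.
\]
Take $u=2^{-(p+1)/(p-1)}w$.
\end{proof}

\begin{lemma}\label{unbounded}
Let $E$ be compact. Let $u\not\equiv0$ be a solution in $\R^N\setminus E$ that is positive or identically zero on each component. Then there is a non-negative solution in $\R^N\setminus E$ that is unbounded near $E$. The same holds with $\mathscr M_\delta$ in place of $\LL$.
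\end{lemma}

\begin{proof}
By \eqref{ko}, $u$ tends to zero at infinity. So we may assume that $T:=\sup u<\infty$. By the strong maximum principle the supremum is not attained, so it is approached at $E$. The function
\[
\Phi(s)=s\big(1-(s/T)^{p-1}\big)^{-1/(p-1)},\qquad 0\le s<T,
\]
satisfies $\Phi'(s)=(\Phi(s)/s)^p$. Thus it is convex, and $\LL\Phi(u)\ge\Phi'(u)\LL u\ge\Phi(u)^p$. Since $\Phi(s)\to\infty$ as $s\to T$, the solution $\Phi(u)$ is unbounded near $E$.
\end{proof}

\section{The equation with smooth coefficients}

We start with the upper estimate.

\begin{proposition}\label{upper}
Let $(L,m)$ be a smooth pair, $K\subset B_{3/2}$ a compact set with smooth boundary, $M>0$ and $|x_0|=3$. Let $v\in C(\oB_4)$, $0\le v\le M$, be the solution of
\begin{equation}\label{vproblem}
Lv=v^p\ \text{ in }B_4\setminus K,\qquad v=M\ \text{ on }K,\qquad v=0\ \text{ on }\partial B_4 .
\end{equation}
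Then there is a measure $\nu$ on $K$ with
\[
|\nu|=m(B_1)\,v(x_0)\qquad\text{and}\qquad\cP_1^m\nu\le C\ \text{ on }K .
\]
The constant does not depend on $K$ or $M$.
\end{proposition}

\begin{proof}
Put $V=v^{p-1}$, and let $\omega$ be the harmonic measure of $L-V$ in $B_4\setminus K$ with pole $x_0$. Since $(L-V)v=0$, the measure $\nu:=Mm(B_1)\,\omega|_{\partial K}$ has the stated mass. Fix $y\in K$ and set
\[
b_k:=\inf_{B_{r_k}(y)}\min\{v,r_k^{-\tau}\},\qquad \alpha_k:=r_k^2b_k^{p-1}\in[0,1].
\]
We shall prove that, for all $k\ge0$,
\begin{equation}\label{key}
\frac{r_k^2\,\nu(B_{r_k/8}(y))}{m(B_{r_k}(y))}\le Cb_k\exp\Big\{-c\sum_{j<k}\alpha_j\Big\}.
\end{equation}

Fix $k$ and write $t=r_k$. Let $0\le\chi\le1$ be continuous, equal to $1$ on $B_{t/8}(y)$ and supported in $B_{t/4}(y)$. Let $w\in C(\oB_4)$ solve $(L-V)w=0$ in $B_4\setminus K$, with $w=M\chi$ on $K$ and $w=0$ on $\partial B_4$. Then
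\begin{equation}\label{wbasic}
0\le w\le v,\qquad \nu(B_{t/8}(y))\le m(B_1)\,w(x_0).
\end{equation}
Outside $\oB_{t/4}(y)$, the function $w$ vanishes on $K$ and satisfies $Lw=Vw\ge w^p$ on $\{w>0\}$.

\emph{Step 1: the size of $w$ at scale $t$.} By \eqref{ko}, $w\le Ct^{-\tau}$ for $t/2\le|x-y|\le3t/2$. So $w\le C\min\{v,t^{-\tau}\}$ there. Apply \eqref{lmp} in balls of radius $t/2$ centred on $\partial B_t(y)$, and then \eqref{wh} in $B_{2t}(y)$. This gives
\begin{equation}\label{step1}
\max_{\partial B_t(y)}w\le C\|\min\{v,t^{-\tau}\}\|_{B_{3t/2}(y)}\le Cb_k .
\end{equation}

\emph{Step 2: damping at the larger scales.} Put
\[
g=\frac{G_{B_4}(\cdot,y)}{m(y)},\qquad\sigma(s)=\max_{\partial B_s(y)}\frac wg\quad(t\le s\le1).
\]
By the maximum principle, $w\le\sigma(s)g$ in $B_4\setminus B_s(y)$. Hence $\sigma$ is non-increasing.

Let $j<k$, $s=r_j$ and $A=\{s/4<|x-y|<s\}$. In $A$ we have $V\ge b_j^{p-1}=\alpha_js^{-2}$. Let $z$ solve $Lz=-s^{-2}$ in $A$, with $z=0$ on $\partial A$. Then $0\le z\le C_0$ by ABP, and $z\ge c$ on $\partial B_{s/2}(y)$ by comparison with paraboloids. By Harnack's inequality, $g_0:=\inf_Ag\ge c\sup_Ag$. Put
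\[
\psi=g-\kappa\alpha_jg_0z,\qquad\kappa=1/(1+C_0).
\]
Then $\psi\ge\kappa g_0$, and so $L\psi=\kappa g_0\alpha_js^{-2}\le V\psi$ in $A$. On $\partial A$ we have $w\le\sigma(s/4)\psi$, so the same holds in $A$. Evaluating on $\partial B_{s/2}(y)$, we obtain
\begin{equation}\label{step2}
\sigma(r_j)\le\sigma(r_j/2)\le(1-c\alpha_j)\,\sigma(r_{j+1}).
\end{equation}

\emph{Step 3: summation.} Lemma~\ref{green}(i) gives $g(x_0)\le C/m(B_1)$. Applied in $B_{2t}(y)\subset B_4$, it also gives $g\ge ct^2/m(B_t(y))$ on $\partial B_t(y)$. By \eqref{wbasic}, \eqref{step2} and \eqref{step1},
\[
\nu(B_{t/8}(y))\le C\sigma(1)\le C\sigma(t)\prod_{j<k}(1-c\alpha_j),\qquad\sigma(t)\le Cb_k\,t^{-2}m(B_t(y)).
\]
This proves \eqref{key}.

By \eqref{ko}, $|\nu|\le Cm(B_1)$. So the radii in $[\frac18,1]$ contribute at most $C$ to $\cP_1^m\nu(y)$. For the smaller radii we use \eqref{key} and doubling, and find
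\[
\cP_1^m\nu(y)\le C+C\sum_{k\ge0}\alpha_k\exp\Big\{-c\sum_{j<k}\alpha_j\Big\}\le C+C\int_0^\infty e^{-c(s-1)}\,ds .
\]
The last inequality holds because $0\le\alpha_k\le1$.
\end{proof}

We turn to the lower estimate, beginning with a single scale.

\begin{lemma}\label{potential}
Let $(L,m)$ be a smooth pair and $r=r_k$. Let $f\ge0$ be bounded and supported in $\oB_{2r}$, and suppose that $\mu=fm\,dx$ satisfies $\cE_m(\mu,r)\le A|\mu|$. Put $h=G_{B_{8r}}f$ and $\gamma=r^2|\mu|/m(B_r)$. Then
\[
h\ge c\gamma\qquad\text{and}\qquad G_{B_{8r}}(h^p)\le C(A)\gamma\qquad\text{on }\partial B_{4r}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{green}(i), $h\asymp\gamma$ on $\partial B_{3r}$ and on $\partial B_{4r}$. Hence $h\le C\gamma$ outside $B_{3r}$. As in Lemma~\ref{energy}(ii), $\gamma\le C(A)r^{-\tau}$. By Lemma~\ref{green}(iii) and doubling,
\[
h\le C\sum_Q\frac{\lambda_Q}{m(Q)}\mathbf 1_Q,
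\]
where $\lambda_Q=\ell(Q)^2\mu(3Q)$ if $\ell(Q)\le16r$, and $\lambda_Q=0$ otherwise. We use the dyadic Wolff inequality of Cascante, Ortega and Verbitsky \cite[Proposition 2.2]{COV}. It states that, for any locally finite measure $m$ and any numbers $\lambda_Q\ge0$,
\[
\int\Big(\sum_Q\frac{\lambda_Q}{m(Q)}\mathbf 1_Q\Big)^pdm\le C\sum_Q\lambda_Q\Big(\frac1{m(Q)}\sum_{Q'\subset Q}\lambda_{Q'}\Big)^{p-1}.
\]
In our case $\sum_{Q'\subset Q}\lambda_{Q'}\le C\lambda_Q$ when $\ell(Q)\le16r$. So doubling and Lemma~\ref{energy}(i) give $\int h^pm\,dx\le C\cE_m(\mu,r)\le CA|\mu|$. Split $h^p$ into its parts inside and outside $B_{3r}$. On $\partial B_{4r}$, Lemma~\ref{green}(i) and ABP then yield
\[
G_{B_{8r}}(h^p)\le\frac{Cr^2}{m(B_r)}\int h^pm\,dx+Cr^2\gamma^p\le C(A)\gamma.\qedhere
\]
\end{proof}

For an adjoint solution $m$, let $W_E^m(x)$ be the sum \eqref{wiener} with $\cC(E,B)$ replaced by $\Capa_m(E,B)/m(B)$. Thus $W_E^m\ge W_E$.

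\begin{proposition}\label{lower}
For each $\eta\in(0,1)$ there is a number $M(\eta)$, depending only on $\eta$ and $N,p,\lambda,\Lambda,\beta$, with the following property. Let $E$ and $K\supset\{\dist(\cdot,E)\le\eta\}$ be compact, and let $x\notin K$. Let $(L_j,m_j)$ be smooth pairs such that $m_j$ converges weakly in $L^1_{\rm loc}$ to an adjoint solution $m$. Let $v_j\ge0$ be continuous on $\oB_8(x)$, with
\[
L_jv_j\le v_j^p\ \text{ in }B_8(x)\setminus K,\qquad v_j\ge M(\eta)\ \text{ on }K\cap\oB_8(x).
\]
Then $\liminf_{j\to\infty}v_j(x)\ge c\,W_E^m(x)$, where $c$ does not depend on $\eta$.
\end{proposition}

\begin{proof}
We take $x=0$. Let $n$ be the last index with $r_n\ge\eta$; the later terms of $W_E^m(0)$ vanish. For $k\le n$, choose $\mu_k$ admissible in \eqref{capacity} with $|\mu_k|\ge\frac12\Capa_m(E,B_{r_k})$. Put
\[
\gamma_k=\frac{r_k^2|\mu_k|}{m(B_{r_k})}\le Cr_k^{-\tau},\qquad\Gamma_k=\sum_{i\le k}\gamma_i .
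\]
Since $r_k^{2/p}\Gamma_k=\sum_{i\le k}4^{-2(k-i)/p}r_i^{2/p}\gamma_i$, Young's inequality for convolutions gives
\begin{equation}\label{hardy}
\sum_{k\le n}r_k^2\Gamma_k^p\le C\sum_{k\le n}r_k^2\gamma_k^p\le C\Gamma_n .
\end{equation}

We first replace the measures by bounded densities. Take a dyadic length $\ell$ with $\eta/2<\sqrt N\ell\le\eta$. Let $j$ be so large that $\frac12\le m_j(A)/m(A)\le2$ whenever $A$ is a ball $B_{r_k}$ with $k\le n$, or a dyadic cube that meets $\oB_1$ and has side in $[\ell,1]$. Put
\[
f_k=\sum_{\ell(Q)=\ell}\frac{\mu_k(Q)}{m_j(Q)}\mathbf 1_Q .
\]
This function is supported in $K\cap\oB_{2r_k}$, and $f_k\le C(\eta)$ by doubling. The measure $f_km_j\,dx$ gives the same mass as $\mu_k$ to every dyadic cube of side at least $\ell$. In the sum of Lemma~\ref{energy}(i), the smaller cubes contribute at most a constant times the contribution of the cubes of side $\ell$. Hence $\cE_{m_j}(f_km_j\,dx,r_k)\le C|\mu_k|$.

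Write $v=v_j$, and let $G$ refer to $L_j$. By Lemma~\ref{potential}, the function $h_k=G_{B_{8r_k}}f_k$ satisfies
\[
h_k\ge c_0\gamma_k,\qquad G_{B_{8r_k}}(h_k^p)\le C\gamma_k\qquad\text{on }\partial B_{4r_k}.
\]
Also $c_0\Gamma_n+\sup h_k\le C(\eta)$, and we take this last constant as $M(\eta)$.

Let $0<\theta<1$, and let $C_1$ be a large constant. Define $l_0=0$ and
\[
l_{k+1}=\big(l_k+c_0\theta\gamma_k-C_1\theta^p(\gamma_k+r_k^2\Gamma_k^p)\big)_+ ,
\]
so that $l_k+c_0\theta\gamma_k\le c_0\theta\Gamma_k$. We claim that $v\ge l_k$ in $\oB_{8r_k}$ for $k\le n+1$. This is clear for $k=0$. Assume it for some $k\le n$, and put
\[
r=r_k,\qquad\varphi=l_k+\theta h_k,\qquad\underline v=\varphi-G_{B_{8r}}(\varphi^p).
\]
In $B_{8r}\setminus K$ we have $L_j\underline v=\varphi^p\ge\underline v_+^p$. Moreover $\underline v\le M(\eta)$, and $\underline v=l_k$ on $\partial B_{8r}$. By comparison, $v\ge\underline v$ in $B_{8r}$. In particular,
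\[
v\ge l':=\big(l_k+c_0\theta\gamma_k-C\theta^p(\gamma_k+r^2\Gamma_k^p)\big)_+\quad\text{on }\partial B_{4r}.
\]
A second comparison, with $l'-(l')^pG_{B_{4r}}1$, gives $v\ge l'-C\theta^pr^2\Gamma_k^p$ in $B_{4r}\supset\oB_{8r_{k+1}}$. This proves the claim, with $C_1$ independent of $\theta$.

By \eqref{hardy}, $v(0)\ge l_{n+1}\ge(c_0\theta-C\theta^p)\Gamma_n$. Since $\Gamma_n\ge\frac12W_E^m(0)$, it remains to fix $\theta$ small.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{main}(i)}
We take $x=0$. For a solution $u$, extended by $+\infty$ on $E$, put
\[
[u]_r:=\|\min\{u_+,r^{-\tau}\}\|_{B_r}.
\]

\begin{lemma}\label{onestep}
There is a constant $C_2$ such that, if $r\le1$, $\oB_r\subset\Omega$ and $u$ is a solution in $\Omega\setminus E$, then
\[
\big[u-C_2[u]_r\big]_{r/4}\le Cr^2\,\cC(E,B_r).
\]
\end{lemma}

\begin{proof}
Replace $u$, $\ba$, $\bb$, $m$ by $r^\tau u(rx)$, $\ba(rx)$, $r\bb(rx)$, $m(rx)$, and $E$ by $E/r$. This keeps the coefficients in $\cU$ and multiplies both sides by $r^\tau$. So let $r=1$.

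Fix an adjoint solution $m$, with selection $\bc(x)$. Then $L_\bc u\ge u^p$ on $\{u>0\}$. Let $(L_j,m_j)$ be given by Lemma~\ref{approx}(i). For $i\ge3$, choose a smooth compact set $K_i$ that contains $E\cap\oB_1$ in its interior and lies within distance $1/i$ of it. (If $E\cap\oB_1$ is empty, so is $K_i$.) Choose $M\ge4^\tau$ with $u\le M$ on $\oB_1\setminus\operatorname{int}K_i$. Since $u\in W^{2,N}(B_1\setminus K_i)$, we can choose $j=j(i)\ge i$ so that
\[
e:=|(L_j-L_\bc)u|\,\mathbf 1_{B_1\setminus K_i}\qquad\text{satisfies}\qquad\|e\|_{L^N}\le1/i.
\]
For the operator $L_j$, let $v$ solve \eqref{vproblem} with $K=K_i$, and let $\zeta=G_{B_1}e$. Then $0\le\zeta\le C/i$.

Define $z=(u-v-\zeta)_+$ in $B_1\setminus K_i$, and $z=0$ in $B_1\cap K_i$. This function is continuous in $B_1$, and $L_jz\ge u^p-v^p\ge z^p$ on $\{z>0\}$. By \eqref{ko}, $z\le C\min\{u_+,1\}$ in $B_{1/2}$. By \eqref{lmp}, $z\le C_2[u]_1$ in $B_{1/4}$. Consequently
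\[
\min\{(u-C_2[u]_1)_+,4^\tau\}\le\min\{v,4^\tau\}+\zeta\quad\text{in }B_{1/4};
\]
on $K_i$ this holds because $v=M\ge4^\tau$. Now apply \eqref{wh} in $B_4$, and then Proposition~\ref{upper}. We obtain measures $\nu_i$ on $K_i$ such that
\[
\big[u-C_2[u]_1\big]_{1/4}\le Cv(x_0)+\frac Ci=\frac{C|\nu_i|}{m_{j(i)}(B_1)}+\frac Ci,\qquad\cE_{m_{j(i)}}(\nu_i,1)\le C|\nu_i|.
\]
The masses $|\nu_i|$ are bounded, by \eqref{ko}. So a subsequence converges weakly to a measure $\nu$ on $E\cap\oB_1$. By Lemma~\ref{energy}(iv), $\cE_m(\nu,1)\le C|\nu|$, and hence $|\nu|\le C\Capa_m(E,B_1)$. Let $i\to\infty$, and take the infimum over $m$.
\end{proof}

If $u$ is a solution, so is $u-l$ for every constant $l\ge0$. Put $l_n=0$ and, for $k\ge n$,
\[
a_k=[u-l_k]_{r_k},\qquad l_{k+1}=l_k+C_2a_k .
\]
Then $a_n\le r_n^{-\tau}$, and Lemma~\ref{onestep} gives $a_{k+1}\le Cr_k^2\,\cC(E,B_{r_k})$. We may assume that $W_E(0)<\infty$. Then $a_k\to0$, and $l_k$ increases to a limit $l\le C(r_n^{-\tau}+W_E(0))$. If $\liminf_{y\to0}u(y)>l$, the numbers $a_k$ would stay away from zero. This proves (i).\qed

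\subsection{Proof of Theorem~\ref{main}(ii)}
For large $n$, choose a smooth compact set $K_n$ with
\[
\{\dist(\cdot,E)\le1/n\}\subset K_n\subset\{\dist(\cdot,E)\le2/n\}.
\]
Put $D_n=B_n\setminus K_n$ and $M_n=M(1/n)$, in the notation of Proposition~\ref{lower}.

\emph{Step 1: a penalized problem.} Let $0<\eps<1$. Mollify $\eps^{-1}d(\bc,x)$ in $x$, and subtract from the result its minimum over $\bc\in\cU$. We get a Lipschitz function $g\ge0$ on $\cU\times\R^N$ with $\min_\bc g(\bc,x)=0$. Recall that $d$ is bounded, is $1$-Lipschitz in $\bc$, and has minimum zero over $\cU$. So, if the mollification is fine enough,
\[
e(x):=\sup_{\bc\in\cU}|g(\bc,x)-\eps^{-1}d(\bc,x)|\qquad\text{satisfies}\qquad\|e\|_{L^N(D_n)}\le\eps .
\]
Consider the problem
\begin{equation}\label{penal}
\min_{\bc\in\cU}\{L_\bc u+g(\bc,x)\}=u^p\ \text{ in }D_n,\qquad u=M_n\ \text{ on }K_n,\qquad u=0\ \text{ on }\partial B_n.
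\end{equation}
For $0\le u\le M_n$ we have $-u^p=\min_{0\le s\le M_n}\{(p-1)s^p-ps^{p-1}u\}$. With this substitution, \eqref{penal} becomes a uniformly elliptic Bellman equation with Lipschitz data and non-positive zero-order coefficients. Such an equation has a solution in $C^2(\overline D_n)$ for smooth boundary values on a smooth domain, by the Evans--Krylov theory in the form given by Safonov \cite{Sa}. Call the solution $u=u_{n,\eps}$. Comparison with constants gives $0\le u\le M_n$, so it solves \eqref{penal}.

Let $\bc^0(x)$ be a measurable minimizer in \eqref{penal} for $x\in D_n$, and a measurable selection of $\cA$ elsewhere. Since $g(\bc,x)\le e(x)$ for $\bc\in\cA(x)$, we have
\begin{equation}\label{twosides}
\LL u\ge u^p-e,\qquad L_{\bc^0}u=u^p-g(\bc^0,x)\le u^p\qquad\text{in }D_n .
\end{equation}
Taking convex combinations of $\bc^0$ and a selection of $\cA$, we find a measurable $\tilde\bc(x)\in\cU$ with
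\begin{equation}\label{linear}
|L_{\tilde\bc}u-u^p|\le e\quad\text{in }D_n .
\end{equation}
By ABP and the barrier used for \eqref{ko}, the functions $u_{n,\eps}$ are locally bounded, uniformly in $n$ and $\eps$. By \eqref{linear}, they are also locally uniformly H\"older continuous.

\emph{Step 2: the lower bound.} Fix $n$. Let $\bc_\eps$ be a mollification of $\bc^0$. Since $u\in C^2(\overline D_n)$, we can take it so fine that $\|\bc_\eps-\bc^0\|_{L^N(B_{1/\eps})}\le\eps$ and
\[
L_{\bc_\eps}u+\eps^{-1}d(\bc_\eps,x)\le u^p+e'\ \text{ in }D_n,\qquad e'\ge0,\quad\|e'\|_{L^N(D_n)}\le2\eps .
\]
Let $(L_{\bc_\eps},m_\eps)$ be a smooth pair with $m_\eps(B_1)=1$, and put $v_\eps=u+G_{B_n}(e'\mathbf 1_{D_n})$. Then $0\le v_\eps-u\le C(n)\eps$, and
\begin{equation}\label{super}
L_{\bc_\eps}v_\eps+\eps^{-1}d(\bc_\eps,x)\le u^p\le v_\eps^p\ \text{ in }D_n,\qquad v_\eps\ge M_n\ \text{ on }K_n .
\end{equation}
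For a ball $B\Subset D_n$, \eqref{super} and the maximum principle give
\[
\eps^{-1}G_B\big(d(\bc_\eps,\cdot)\big)\le v_\eps+M_n^p\,G_B1\le C(n).
\]
By Lemma~\ref{green}(i), $\int_{\frac12B}m_\eps\,d(\bc_\eps,x)\,dx\to0$ as $\eps\to0$. Outside $D_n$ we have $d(\bc_\eps,x)\le|\bc_\eps-\bc^0|$. Since $d$ is bounded and the $m_\eps$ are bounded in $L^{N/(N-1)}_{\rm loc}$, it follows that $m_\eps\,d(\bc_\eps,\cdot)\to0$ in $L^1_{\rm loc}(\R^N)$.

By Lemma~\ref{approx}(ii) and Step 1, there is a sequence $\eps\to0$ along which $m_\eps$ converges weakly to an adjoint solution $m$ of $\LL$, and $u_{n,\eps}$ converges locally uniformly in $D_n$ to a function $U_n$. Proposition~\ref{lower} and \eqref{super} give
\[
U_n(x)\ge c\,W_E^m(x)\ge c\,W_E(x)\qquad\text{for }x\in B_{n-8}\setminus K_n .
\]

\emph{Step 3: conclusion.} A subsequence of $U_n$ converges locally uniformly in $\R^N\setminus E$ to a function $U\ge cW_E$. This function is also a locally uniform limit of functions $u_{n,\eps(n)}$ with $\eps(n)\to0$. By \eqref{linear} and Harnack's inequality, on each component of $\R^N\setminus E$ either $U\equiv0$ or $U>0$. On components of the first kind take $u=0$. On the others apply Lemma~\ref{glue}, whose hypothesis holds by \eqref{twosides}.\qed

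\subsection{Proof of Theorems~\ref{removable} and~\ref{large}}
Let $E\subset B$ be compact. If $\cC(E,B)=0$, then $W_E\equiv0$ by Lemma~\ref{energy}(iii). So $E$ is removable by Theorem~\ref{main}(i).

Now let $\cC(E,B)>0$. After a translation and a dilation, which changes only $\beta$, we may assume that $B=B_{1/4}$. For $|x|=\frac12$, Lemma~\ref{energy}(iii) gives
\[
W_E(x)\ge\cC(E,B_1(x))\ge c\,\cC(E,B)>0.
\]
So the solution of Theorem~\ref{main}(ii) is non-trivial, and Lemma~\ref{unbounded} completes the proof of Theorem~\ref{removable}.

In Theorem~\ref{large}, the necessity of $W_E(x_0)=\infty$ follows from Theorem~\ref{main}(i). For the converse, apply Theorem~\ref{main}(ii) to $E\cap\oB_R$ with $R$ large. This gives one solution $u$ with $u\ge cW_E$ throughout $\Omega$. If $|x-x_0|\le r_n$, then Lemma~\ref{energy}(iii) yields
\[
W_E(x)\ge c\sum_{k=1}^nr_k^2\,\cC(E,B_{r_k}(x_0)).
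\]
Hence this single solution tends to $+\infty$ at every $x_0\in\partial\Omega$ with $W_E(x_0)=\infty$.\qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{point}]
By \eqref{wolff} and \eqref{capacity},
\[
\Capa_m(\{0\},B_1)^{1-p}=\int_0^1m(B_r)^{1-p}r^{2p-1}dr.
\]
So \eqref{pointtest} says that $\cC(\{0\},B_1)>0$. If $2p>(p-1)\mathcal N$, then \eqref{pointtest} holds. If $2p<(p-1)\mathcal N$, the quantities $r^{2p}(m(B_1)/m(B_r))^{p-1}$ are unbounded in $(r,m)$. Integrating over $(r/2,r)$ then shows that \eqref{pointtest} fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{translate}]
Fix an adjoint solution $m$ and put $m_h=m(\cdot+h)$. By Wolff's inequality, $C_{2,p'}(E)>0$ exactly when $E$ carries a non-zero measure of finite energy for the weight $1$.

If $E+h$ is not removable, then $E$ carries a probability measure $\mu$ with $\cE_{m_h}(\mu,1)<\infty$. By Lemma~\ref{energy}(iv), the pairs $(h,\mu)$ with $|h|\le k$ and $\cE_{m_h}(\mu,1)\le k$ form a compact set. Suppose that, for some $k$, its projection $H$ on $\R^N$ has positive measure. Choose a Borel section $h\mapsto\mu_h$, and put $\bar\mu=\int_H\mu_h\,dh$. For cubes of side at most $1$ that meet $E$ we have $\int_Hm_h(Q)\,dh\le A|Q|$, with $A$ independent of $Q$. So H\"older's inequality gives
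\[
\bar\mu(Q)^p(A|Q|)^{1-p}\le\int_H\mu_h(Q)^pm_h(Q)^{1-p}\,dh .
\]
By Lemma~\ref{energy}(i), $\cE_1(\bar\mu,1)<\infty$, and so $C_{2,p'}(E)>0$. This proves the first assertion.

For the second, let $\mu\ne0$ be carried by $E$, with $\cE_1(\mu,1)<\infty$. For a.e.\ $z$ we have $\inf_{t<1}t^{-N}m(B_t(z))>0$. By Fubini's theorem, for a.e.\ $h$ this holds at $z=y+h$ for $\mu$-a.e.\ $y$. For such $h$, the potential $\cP_1^{m_h}\mu$ is finite $\mu$-a.e. Restrict $\mu$ to a set of positive measure on which this potential is bounded. The result has finite $m_h$-energy. By Remark~\ref{single} and Theorem~\ref{removable}, $E+h$ is not removable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{isaacs}]
A solution for an operator $\LL\le F$ is a solution for $F$. Conversely, let $u$ be a solution for $F$. Put $Y(x)=(D^2u,Du)$ where $u$ is defined, and $Y=0$ elsewhere. The sets
\[
\cA(x)=\{\bc\in\cU:\ \bc\cdot Y(x)\ge F(Y(x),x)\}
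\]
are non-empty, compact, convex and measurable in $x$. By the minimax theorem,
\[
\min_{\bc\in\cA(x)}\bc\cdot Z=\sup_{t\ge0}\min_{\bc\in\cU}\{\bc\cdot(Z-tY)+F(tY,x)\}\le F(Z,x).
\]
So the corresponding operator satisfies $\LL\le F$, and $u$ is a solution for it. Now apply Theorems~\ref{removable} and~\ref{large}.
\end{proof}

\subsection{Proof of Theorem~\ref{pucci}(i)}
A solution of $\mathscr M_\delta u\ge u^p$ in $\Omega\setminus E$ solves $(1)_p$ for a linear operator with $\tr\ba=1$, $\ba\ge\delta\mathrm I$ and $\bb=0$; we put $\ba=\mathrm I/N$ outside $\Omega\setminus E$. Let $m$ be an adjoint solution of this operator. Choose $s>N/\tN$ with $\dim_HE<N-2p's$, and put $s'=s/(s-1)$. By Proposition~\ref{sharp}, $m\in L^{s'}_{\rm loc}$.

Let $\mu$ be a measure on $E$ of finite energy. Cover $E$ by disjoint dyadic cubes $Q_i$ that meet $E$ and have sides $\ell_i\le1$. By H\"older's inequality and Lemma~\ref{energy}(i),
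\[
|\mu|\le C\,\cE_m(\mu,1)^{1/p}\Big(\sum_i\ell_i^{-2p'}m(Q_i)\Big)^{1/p'},
\]
and
\[
\sum_i\ell_i^{-2p'}m(Q_i)\le\|m\|_{L^{s'}(\bigcup Q_i)}\Big(\sum_i\ell_i^{N-2p's}\Big)^{1/s}.
\]
The last sum can be made arbitrarily small, so $\mu=0$. Hence $\cC(E,B)=0$, and $u$ is bounded above near $E$ by Theorem~\ref{removable}.\qed

\section{Examples}

Write $\hat x=x/|x|$. A field $A=\alpha(|x|)\,\hat x\otimes\hat x+\alpha_1(|x|)(\mathrm I-\hat x\otimes\hat x)$ has
\begin{equation}\label{div}
\operatorname{div}A=\Big(\alpha'+\frac{N-1}{|x|}(\alpha-\alpha_1)\Big)\hat x .
\end{equation}
If $m\ba$ is divergence free, then $m$ is an adjoint solution of $\tr(\ba D^2)$.

\subsection{Gilbarg--Serrin matrices}
Let $\bb=0$, and let $\ba=\mathrm I+\gamma(|x|)\,\hat x\otimes\hat x$ be uniformly elliptic, as in \cite{GS}. The effective dimension is $\Psi=(N+\gamma)/(1+\gamma)>1$. Put $\mathcal M(r)=\exp\int_r^1\Psi(t)\,dt/t$. By \eqref{div},
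\[
m(x)=\frac{|x|^{-N}}{(1+\gamma(|x|))\,\mathcal M(|x|)}
\]
is an adjoint solution, and $m(B_r)\asymp1/\mathcal M(r)$. For this $m$, the integral in \eqref{pointtest} is comparable to the integral $\int_0^1\mathcal M^{p-1}(r)r^{2p-1}dr$ used in \cite{GLS}. For general coefficients, $1/m(B_r)$ takes the place of the quantities built there from radial envelopes.

\subsection{Cantor sets: proof of Theorem~\ref{pucci}(ii)}
We nest Gilbarg--Serrin inclusions. The scheme is that of the coated spheres of Hashin and Shtrikman, and of Astala's extremal quasiconformal maps \cite{As}.

Since $d>d^*$, we can choose $t$ with $0<t<2p'/(\tN-2p')$ and $N/(1+t)<d$. Let $\rho>0$ be small and $\sigma=\rho^t$. Take $J$ disjoint closed balls $\oB_\rho(z_i)\subset B_1$, with $c_N\le J\rho^N\le1$. Let $E$ be the attractor of the maps $x\mapsto z_i+\sigma\rho x$. Then
\[
\dim_HE=\frac{\ln J}{|\ln(\sigma\rho)|}\le\frac N{1+t}<d .
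\]
The images of $B_1$ under $k$-fold compositions of these maps are the balls of generation $k$. Define
\[
H(x)=\begin{cases}
\mathrm I,&|x|\ge1,\\
|x|^{\tN-N}\big(\hat x\otimes\hat x+\delta\tN(\mathrm I-\hat x\otimes\hat x)\big),&\sigma<|x|<1,\\
\sigma^{\tN-N}\mathrm I,&|x|\le\sigma .
\end{cases}
\]
The vector $H\hat x$ is continuous across both spheres. Together with \eqref{div} and the definition of $\tN$, this gives $\operatorname{div}H=0$ in $\R^N$.

Start with $A_0=\mathrm I$. Suppose $A_k$ is divergence free and equals $\sigma^{k(\tN-N)}\mathrm I$ on the balls of generation $k$. Each of these contains $J$ images $B_R(z)$ of the balls $B_\rho(z_i)$. On each such image multiply $A_k$ by $H((x-z)/R)$, and call the result $A_{k+1}$. It has the same two properties at the next generation, and $\|A_{k+1}-A_k\|_{L^1}\le C\sigma^{k\tN}$. Here and in the next estimate, constants may depend on $\rho$. So $A_k$ converges to a divergence free field $A$. Put $m=\tr A$ and $\ba=A/m$. Then $\tr\ba=1$, $\ba\ge\delta\mathrm I$, and $m$ is an adjoint solution. Moreover $m\ge\sigma^{k(\tN-N)}$ a.e.\ on the balls of generation $k$.

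Let $\mu$ be the probability measure on $E$ that gives mass $J^{-k}$ to each ball of generation $k$. For $y\in E$ and $r\asymp(\sigma\rho)^k$ we have $\mu(B_r(y))\le CJ^{-k}$ and $m(B_r(y))\ge c(\rho^N\sigma^{\tN})^k$. Hence
\[
\cP_1^m\mu(y)\le C\sum_{k\ge0}\Big(\frac{(\sigma\rho)^{2p'}}{J\rho^N\sigma^{\tN}}\Big)^{k(p-1)}.
\]
The fraction is at most $c_N^{-1}\rho^{2p'(1+t)-t\tN}$, which is less than $1$ for small $\rho$. So $\mu$ has finite energy, and $W^m_E(x)>0$ at some $x\notin E$.

Let $K_n$, $D_n$ and $M_n$ be as in Section~4.2. By monotone iteration and the Evans--Krylov theory, there is a classical solution $u_n\ge0$ of $\mathscr M_\delta u_n=u_n^p$ in $D_n$, with $u_n=M_n$ on $K_n$ and $u_n=0$ on $\partial B_n$. Let $(L_j,m_j)$ approximate $m$ as in Lemma~\ref{approx}(i). The coefficients of $L_j$ stay in Pucci's class, so $L_ju_n\le u_n^p$. Proposition~\ref{lower}, with $v_j=u_n$, gives $u_n(x)\ge cW_E^m(x)$ for large $n$. By \eqref{ko} and interior estimates, a subsequence of $u_n$ converges to a non-trivial classical solution of $\mathscr M_\delta u=u^p$ in the connected set $\R^N\setminus E$. It is positive by the strong maximum principle. By Lemma~\ref{unbounded}, $E$ is not removable.\qed

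\section{Open problems}

\noindent{\bf Problem 1.} {\it Can two adjoint solutions of the same linear operator define capacities with different null sets?}

By Remark~\ref{single}, such an operator cannot be solvable. The examples of \cite{Na} are natural candidates.

\medskip
\noindent{\bf Problem 2.} {\it What replaces $\cC$ when the drift satisfies only $|\bb(x)|\le c/\dist(x,E)$, or when the absorption has a weight that is unbounded near $E$?}

This would carry the full setting of \cite{GLS} over to general singular sets. Our proof needs Harnack's inequality in balls that meet $E$, and this fails for such drifts.

\medskip
\noindent{\bf Problem 3.} {\it What is the critical dimension in Theorem~\ref{pucci} for the class $\lambda\mathrm I\le\ba\le\Lambda\mathrm I$?}

The sharp maximum principle for this class \cite{CTW} involves laminates, so radial inclusions need not be extremal.

\appendix
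\section{Integrability of adjoint solutions}

The following result is obtained by combining estimates from \cite{HW} and \cite{CTW}.

\begin{proposition}\label{sharp}
Let $N\ge3$, $0<\delta<1/N$, $\tr\ba=1$, $\ba\ge\delta\mathrm I$ and $\bb=0$. Then every adjoint solution belongs to $L^{s'}_{\rm loc}$ for all $s>s_0:=N/\tN$.
\end{proposition}

\begin{proof}
Let $B$ be a unit ball. It suffices to show, for smooth $\ba$ and $0\le f\in C_c^\infty(\frac12B)$, that
\begin{equation}\label{flux}
\int_{\partial B}|\partial_nG_Bf|\,dS\le C(N,\delta,s)\|f\|_{L^s}.
\end{equation}
Indeed, Lemma~\ref{green}(i) and Hopf's barrier bound the left side from below by $c\int fm/m(B)$. Duality and Lemma~\ref{approx}(i) then give the result. We may take $s$ close to $s_0$.

By \cite[Lemma 2.1 and Proposition 2.3]{HW}, the left side of \eqref{flux} equals $\int_Bm_0f$ for a function $m_0\ge0$ independent of $f$, and $\|m_0\|_{L^{s'}(B)}\le C(N,\delta,s)$ whenever $\max\{2,s_0\}<s<N$. This settles the case $s_0\ge2$.

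Now let $s_0<s<2$. Write $\det_+X=\det X$ if $X\ge0$, and $\det_+X=0$ otherwise. For symmetric $X$ with $\tr X\ge0$, put
\[
\mathcal Q(X)=\int_0^\infty\big({\det}_+(t\mathrm I-X)-t^N+t^{N-1}\tr X\big)t^{s-N-1}dt .
\]
By \cite[Proposition 3.2]{CTW} with $k=1$, the function $\mathcal Q$ is continuous and homogeneous of degree $s$. Moreover, $\int_B\mathcal Q(D^2\psi)\ge0$ for every subharmonic $\psi\in C^{1,1}(\oB)$ that vanishes on $\partial B$.

Let $F_\delta(X)=\delta\tr X+(1-N\delta)\lambda_{\min}(X)$ be the minimum of $\tr(\ba X)$ over Pucci's class. Note that $\tr X\ge NF_\delta(X)$. Suppose that $F_\delta(X)=0$ and $X\ne0$. Normalize $X$ so that its $N-1$ largest eigenvalues have mean $1$. Then $\lambda_{\min}(X)=1-\tN$. By the inequality of arithmetic and geometric means,
\[
{\det}_+(t\mathrm I-X)\le(t+\tN-1)(t-1)_+^{N-1}.
\]
Integrating term by term over $(0,1)$ and $(1,\infty)$, we get
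\[
\mathcal Q(X)\le\sum_{j=0}^{N-1}(-1)^j\binom{N-1}j\Big(\frac1{j-s}+\frac{\tN-1}{j+1-s}\Big)=\frac{(N-1)!\,(N-s\tN)}{\prod_{j=0}^N(j-s)}<0 .
\]
By compactness and homogeneity, $\mathcal Q(X)\le CF_\delta(X)^s-c|X|^s$ whenever $F_\delta(X)\ge0$.

Let $\psi\in C^2(\oB)$ solve $F_\delta(D^2\psi)=f$, with $\psi=0$ on $\partial B$. Integrating the last inequality gives $\|D^2\psi\|_{L^s}\le C\|f\|_{L^s}$. Since $\tr(\ba D^2\psi)\ge f$, we have $0\le G_Bf\le-\psi$. So the left side of \eqref{flux} is at most $\int_{\partial B}\partial_n\psi\,dS=\int_B\Delta\psi\,dx\le C\|f\|_{L^s}$.
\end{proof}

\end{document}
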